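# Historic behaviour and failure of the product formula for attractors in arbitrarily small codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minkov and Shilin asked whether, in finite codimension, the minimal attractor or the physical measure of the square of a flow can differ from the square of that of the flow. We show that it can, and that the Hausdorff codimension can be arbitrarily close to zero. On every closed connected manifold of dimension at least three there is an open set of three-parameter families of flows in which this happens on a parameter set of dimension greater than $3-\varepsilon$. The same families have another parameter set of dimension greater than $3-\varepsilon$ on which almost every orbit has divergent time averages.

## 1. Introduction

Let $\varphi$ be a smooth flow on a closed manifold $M$, and put $e_S(z)=\frac1S\int_0^S\delta_{\varphi^tz}\,dt$. A measure $\mu$ is a *global physical measure* if $e_S(z)\to\mu$ for Lebesgue almost every $z$. A point $z$ is *historic* if $e_S(z)$ has no limit.

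The *Milnor*, *statistical* and *minimal* attractors are obtained by deleting from $M$ all open sets $U$ such that, respectively:

- almost every orbit eventually avoids $U$;
- $e_S(z)(U)\to0$ for almost every $z$;
- $e_S(\cdot)(U)\to0$ in measure.

Thus $A_{\min}\subset A_{\rm stat}\subset A_{\rm Mil}$. If a global physical measure exists, the first two equal its support. Each attractor of $\varphi\times\varphi$ is contained in the square of the corresponding attractor of $\varphi$. We say that *the product formula fails* if the inclusion is strict.

The expectation behind Palis's conjecture [Pa] is that, at almost every parameter of a generic family, finitely many ergodic physical measures describe almost all orbits. We study how large the exceptional set can be.

### Previous results

*Products.* The product formula for $A_{\rm Mil}$ fails in codimension one, by work of Ashwin–Field [AF] and Agarwal–Rodrigues–Field [ARF]. Minkov and Shilin [MS] showed that on $S^2$ it fails for $A_{\rm stat}$ in codimension three, but not in codimension two. For $A_{\min}$ and for global physical measures they found an example of infinite codimension. They asked whether finite codimension is possible, and how abundant these phenomena are in higher dimensions.

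*Historic behaviour.* Takens' last problem [T2] asks for persistent classes of systems with a positive measure set of historic points. Bowen's heteroclinic attractor is an example of codimension two [T1]. Kiriki and Soma [KS], building on Colli–Vargas [CV], found dense sets of examples in Newhouse domains; see [LR] for flows. Berger and Biebler [BB] obtained such examples in open sets of five-parameter families. Among noninvertible maps, Hofbauer and Keller [HK] found examples in the quadratic family.

To my knowledge, none of these phenomena was known to occur, for flows or diffeomorphisms, in codimension less than one.

### New results

**Theorem.** *Let $M$ be a closed connected manifold of dimension at least three, and let $\varepsilon>0$. There is a nonempty $C^\infty$-open set of smooth families $(X_\lambda)$ of vector fields on $M$, parametrized by a cube $\Pi\subset\mathbb R^3$, with the following property. Every such family has two saddle equilibria $A,B$ and compact sets $\mathcal P,\mathcal H\subset\Pi$, each of Hausdorff dimension greater than $3-\varepsilon$, such that the flow $\varphi$ of $X_\lambda$ satisfies:*

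**(P)** *For $\lambda\in\mathcal P$, both $\varphi$ and $\varphi\times\varphi$ have global physical measures. They are*
$$\mu=c_A\delta_A+c_B\delta_B+c_0\,m,\qquad \mu^{(2)}=c_A\delta_{(A,A)}+c_B\delta_{(B,B)}+c_0\,m\times m,$$
*where $c_A,c_B,c_0>0$ and $m$ is a mixing measure on a suspended horseshoe. In particular $\mu^{(2)}\ne\mu\times\mu$, and the product formula fails for $A_{\min}$ and $A_{\rm stat}$.*

**(H)** *For $\lambda\in\mathcal H$, almost every point of $M$ is historic. The measures $\varphi^t_*\mathrm{Leb}$ accumulate on both $\delta_A$ and $\delta_B$. The product formula fails for $A_{\min}$, $A_{\rm stat}$ and $A_{\rm Mil}$.*

The nonemptiness of $\mathcal P$ already answers the finite codimension question of [MS]. The dimension bound gives much more. For $\varepsilon<1$, the slicing theorem [Ma, Theorem 10.10] yields the following.

**Corollary.** *In each of these families, and for almost every direction in $\mathbb R^3$, a positive measure set of lines in that direction meets $\mathcal P$ in a set of dimension greater than $1-\varepsilon$. The same holds for $\mathcal H$.*

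So both phenomena appear with positive probability in one-parameter families. We do not claim that $\mathcal P$ or $\mathcal H$ has positive Lebesgue measure; that would contradict Palis's picture.

### The mechanism

The flows reduce to an interval map $f$ with two contracting discontinuities $a,b$. The parameters are essentially the critical values $p=f(a+)$, $q=f(b+)$ and $r=f(a-)$. Their orbits move freely in a Cantor set of dimension near one, apart from rare prescribed passages near $a$ and $b$. This freedom gives the dimension bound.

The passages create a wandering interval. A small interval near $p$ follows the orbit of $p$, is contracted near $b$, follows the orbit of $q$, and arrives just to the right of $a$. It then restarts much closer to $p$. At that moment the accompanying orbits of $p$ and $q$ are just to the *left* of $a$, which prevents a sink from forming. We prove that this interval absorbs almost every orbit, so almost all orbits visit the saddles at nearly the same times.

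We borrow the use of wandering domains from [CV, KS], prescribed kneading sequences from [HK], and synchronization and the factor $e^{\sqrt k}$ from [MS].

## 2. The families

Fix an integer $\alpha\ge100$ and a multiple $\Lambda\ge1000$ of $10$ such that
$$3(1-6/\alpha)\log_\Lambda(\Lambda/10)>3-\varepsilon.\tag{1}$$
From now on $\log=\log_\Lambda$. Put
$$N=\alpha^8,\qquad d=(\alpha+2)\alpha^7,\qquad \beta=(\alpha+1)d,\qquad n_k=\lceil N^ke^{\sqrt k}\rceil .$$
We then choose $\delta>0$ small, $D$ large and $k_0$ large, in this order, as required in Sections 3 and 4. Let
$$T=[0,1],\qquad T_0=[0.1,0.9],\qquad I=[-2,3],\qquad \Pi=T_0^3.$$

The model map $f^0_\lambda:I\to I$ has finitely many increasing branches. Its main branches have domains in the interior of $[0.2,0.8]$, labelled from left to right by the symbols
$$\bot,\ 1,\ 2,\ \dots,\ \Lambda/10,\ a_-,\ a_+,\ b_+,\ \top .$$
The numerical symbols are *digits*. The three *singular* branches are
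$$\begin{aligned}
a_-&:\ x\mapsto\lambda_3-(100(a-x))^\alpha &&\text{on }(a-0.01,\,a),\\
a_+&:\ x\mapsto\lambda_1+(100(x-a))^\alpha &&\text{on }(a,\,a+0.01),\\
b_+&:\ x\mapsto\lambda_2+(100(x-b))^\beta &&\text{on }(b,\,b+0.01).
\end{aligned}$$
The other main branches are *regular*. They map onto $(-\frac12,\frac32)$, have strictly negative Schwarzian derivative, and satisfy $|\log (f^0_\lambda)'-1|<\delta$. Except at $a$, consecutive domains are separated by gaps longer than $1/\Lambda$.

Each complementary interval in $I$ is mapped into a compact subinterval of $\lambda_1+\Lambda^{-(\alpha+2)n_{k_0}}\cdot(1,2)$. These auxiliary branches are affine, except that the one ending at $b$ is affine in $(b-x)^\beta$.

**Proposition 1.** *There is a nonempty open set of families with the following properties. Each $X_\lambda$ has a cross-section $\Sigma$, met by almost every orbit, and a submersion $\pi:\Sigma\to I$. The return map contracts the fibres of $\pi$ and factors over a map $f=f_\lambda$, whose branches continue those of $f^0_\lambda$. The return time is $\tau\circ\pi$, with $\tau\ge1$. These objects and the discontinuities and critical values are $C^5$, jointly with $\lambda$. Moreover:*

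**(F1)** *Let $I_\sigma\subset[0.2,0.8]$ be the part of the main branch $\sigma$ that maps into $T$. These intervals are ordered and separated as above, and $f$ is increasing with negative Schwarzian derivative on each. Regular intervals map onto $T$ with $|\log f'-1|<\delta$. Also*
$$f(I_{a_+})=(p,1],\qquad f(I_{b_+})=(q,1],\qquad f(I_{a_-})=[0,r),$$
*where $|(p,q,r)-\lambda|<0.01$.*

**(F2)** *Consider a singular interval with endpoint $c\in\{a,b\}$ and critical value $v\in\{p,q,r\}$. In the coordinate $\xi=\ln|x-c|$,*
$$\ln|f(x)-v|=\theta\xi+h(\xi,\lambda),\qquad \tau(x)=-\gamma_c\,\xi+h_1(\xi,\lambda).$$
*Here $\theta=\alpha'$ at $a$ and $\theta=\beta'$ at $b$. The numbers $\alpha',\beta',\gamma_c$ are $C^1$ in $\lambda$ and within $\delta$ of $\alpha,\beta,1$. The function $h_1$ is bounded, $|h|\le5\beta$, and*
$$|\partial_\xi h_1|<\delta,\qquad |\partial_\xi^jh|<\delta\quad(j=1,2,3),\qquad |\partial_\lambda h|+|\partial_\lambda\partial_\xi h|\le C(1+|\xi|).$$

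**(F3)** *With finitely many exceptions, every point of $I\setminus\bigcup I_\sigma$ lands within two steps in $p+\Lambda^{-(\alpha+2)n_{k_0}}\cdot(1,2)$.*

**(F4)** *$\tau'>0$ on $I_1$ and $\tau'<0$ on $I_2$.*

*Proof.* **The model.** We use the geometric Lorenz construction [GW, Ro], with one saddle for each discontinuity. Take a planar flow starting from the segment $I$, with a row of linear saddles $\dot x_1=x_1$, $\dot x_2=-\theta x_2$ whose stable separatrices cut $I$ at the discontinuities. Take $\theta=\alpha$ for the saddle $A$ at $a$, $\theta=\beta$ for the saddle $B$ at $b$, and $\theta=1$ for the others.

Each continuity interval flows past the saddles to an exit segment. This transition has the same power laws at its ends as $f^0_\lambda$. Hence $f^0_\lambda$ is this transition followed by a smooth embedding of the closed exit segment into $I$. Realize the embedding by a band of orbits. Adjust the transit times of the bands so that $\tau\ge2$, (F4) holds, and $\tau=\mathrm{const}-\xi$ on the singular branches.

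Multiply by the contraction $\dot y=-Ky$ of a disc of dimension $\dim M-2$. Attach the thickened bands to $I\times\text{disc}$ over disjoint small discs. The result lives on a ball with orientable one-handles, which we embed in $M$. It has a compact trapping region $U$ with smooth boundary, in which every orbit crosses the section or tends to a saddle. Extend the field to $M\setminus U$ as a downward gradient-like field of a Morse function without local minima. For this family and all nearby ones, almost every orbit enters $U$.

**Perturbations.** Treat $\lambda$ as a variable with $\dot\lambda=0$. The $y$-discs contract at rate at least $K$, while the exponential rates of the quotient dynamics are bounded independently of $K$. For large $K$ the bunching inequality
$$\|D\varphi^t|_{E^{ss}}\|\cdot\|(D\varphi^t|_{E^{cu}})^{-1}\|\cdot\|D\varphi^t|_{E^{cu}}\|^{10}<1$$
therefore holds for some $t>0$. Apply the $C^r$ section theorem [HPS]; see [AM] for its use in a trapping region. It gives every sufficiently close family an invariant strong stable foliation of class $C^{10}$, jointly with $\lambda$, which is $C^9$-close to the foliation by $y$-discs.

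Let $\Sigma$ be the union of the local leaves through $I\times\{0\}$, and let $\pi$ be the projection along leaves. The return map and return time descend to $I$. The quotient local flows are close to the model ones. This gives (F3), (F4), and all of (F1) except the Schwarzian condition on singular branches.

**Passage near a saddle.** Straighten the separatrices of the quotient saddle. In the coordinates $(\ln|x_1|,\ln x_2)$ the field is a constant plus a remainder. The remainder and its derivatives up to order four are bounded by $\delta'(|x_1|+x_2)$, where $\delta'$ tends to zero with the perturbation. The integral of $|x_1|+x_2$ along a passage is uniformly bounded.

The variational equations now show that the transition map and time differ from those of the constant field by $O(\delta')$, together with three $\xi$-derivatives. They also show that the $\lambda$-derivatives grow at most linearly in the passage time. Composing with the regular transitions gives (F2).

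Finally, write $H=\theta\xi+h$ and let $\mathrm S$ denote the Schwarzian derivative. Then $(x-c)^2\,\mathrm Sf=\mathrm SH+\frac12(1-(H')^2)<0$. ∎

Fix a family in this open set. In Sections 3 and 4, the constants in $O(1)$ and $\asymp$ depend only on $\alpha$ and $\Lambda$, unless they carry the subscript $D$.

We use two standard facts [MvS, Chapter IV]. Let $F$ be a diffeomorphism onto an interval $V$, with negative Schwarzian derivative.

- *Koebe principle.* If both components of $V\setminus V'$ have length at least $\kappa|V'|$, then $F^{-1}$ has distortion at most $(1+1/\kappa)^2$ on the subinterval $V'$.
- $F^{-1}$ does not increase hyperbolic length, that is, the logarithm of the cross-ratio.

## 3. Prescribing the critical orbits

### The sequences

Let $\mathbf r=r_1r_2\dots$ be any sequence of digits. For $k\ge k_0$ put
$$L_k=a_-\,r_1\dots r_{\alpha dn_k}\,\bot,\qquad L'_k=a_-\,r_1\dots r_{\alpha(d+2)n_k}\,\bot .$$

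Let $Q_{k_0}$ and $Y_k$ be any digit words of lengths $\alpha dn_{k_0}$ and $d(\alpha N-\alpha-1)n_k$. Put
$$Q_{k+1}=Q_kL_kY_k,\qquad \mathbf q=\lim Q_k .$$

Let $P_{k_0}$ be any digit word of length $\alpha n_{k_0}$. Let $Z_{k,i}$ be any digit words, of length $(\alpha-4)n_k$ for $i=1$ and $(\alpha-1)n_k$ for $2\le i<N$. Put
$$E_k=b_+Q_kL'_k,\qquad F_k=a_+P_k\top,$$
$$P_{k+1}=P_k\,E_k\,Z_{k,1}F_k\,Z_{k,2}F_k\cdots Z_{k,N-1}F_k,\qquad \mathbf p=\lim P_k.\tag{2}$$

This is *version P*. In *version H*, every $F_k$ in (2) except the first is replaced by a freely chosen digit word of length $n_k$. Sections 3, 4 and 6 apply to both versions.

Write $\omega=(\omega_r,\omega_q,\omega_p)$ for the three sequences of freely chosen digits. We give these digits the uniform product probability $\mathbb P$.

Each of $\mathbf r,\mathbf q,\mathbf p$ is a concatenation of *blocks*. These are its own free digits and its *long blocks*, namely $L_k$ in $\mathbf q$ and $E_k,F_k$ in $\mathbf p$. A *prefix* always consists of whole blocks, and may be empty.

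### Realization

Let $g_\sigma:T\to\overline{I_\sigma}$ be the inverse branch of $f$. For singular $\sigma$, extend it by the constant $a$ or $b$ where it is undefined. It is continuous in $(y,\lambda)$. For a word $w$, put $g_w=g_{w_1}\circ\dots\circ g_{w_n}$.

Say that $\lambda$ *realizes* $\omega$ if $p\in g_W(T)$ for every prefix $W$ of $\mathbf p$, and likewise for $q$ and $r$. This is a closed condition on $(\lambda,\omega)$.

Every $\omega$ is realized. Indeed, take nonempty prefixes $W,W',W''$ of $\mathbf p,\mathbf q,\mathbf r$. The $i$-th component of
$$\lambda\mapsto\big(p-g_W(\tfrac12),\ q-g_{W'}(\tfrac12),\ r-g_{W''}(\tfrac12)\big)$$
is negative on the face $\lambda_i=0.1$ and positive on the face $\lambda_i=0.9$. The Poincaré–Miranda theorem gives a zero. Now let the prefixes grow and use compactness.

Call $w$ *full* if $f^{|w|}$ maps the points with itinerary $w$ onto $T$. Its *weight* is $\ell(w)=-\log g_w'(\frac12)$. Concatenations of full words are full, and the Koebe principle gives
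$$g_w'\asymp\Lambda^{-\ell(w)}\ \text{ on }T_0,\qquad \ell(ww')=\ell(w)+\ell(w')+O(1).\tag{3}$$
If a long block $G$ follows the prefix $W$, call $[\ell(W),\ell(WG)]$ its *span*.

**Lemma 2.** *Suppose that $\lambda$ realizes $\omega$.*

*(a) All blocks and all $L'_k$ are full. In particular, $p,q,r$ have itineraries $\mathbf p,\mathbf q,\mathbf r$.*

*(b) For $G=L_k,L'_k,F_k$, the points of $g_G(T)$ lie at distance $\asymp\Lambda^{-\ell(G)}$ from $a$. The points of $g_{E_k}(T)$ lie at distance $\asymp\Lambda^{-\nu_k}$ from $b$, where*
$$\nu_k=\ell(Q_kL_k)/\beta',\qquad \ell(E_k)=\nu_k+\ell(L'_k)-\ell(L_k)+O(1).\tag{4}$$

*(c) In units of $n_k$, and with error less than $1/100$, we have:*

| $\ell(L_k)$ | $\ell(L_k')$ | $\ell(Q_k)$ | $\nu_k$ | $\ell(E_k)$ | $\ell(P_k)$ | $\ell(F_k)$ |
|---|---|---|---|---|---|---|
| $d$ | $d+2$ | $\alpha d$ | $1$ | $3$ | $\alpha$ | $1$ |

*(d) For each of $\mathbf p$ and $\mathbf q$, the spans fill at most the fraction $5/\alpha$ of any interval $[0,R]$.*

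*Proof.* By (F2), a singular inverse branch takes a point at distance $\eta$ from its critical value, on the correct side, to distance $\asymp\eta^{1/\theta}$ from the discontinuity. Its derivative there is $\asymp\eta^{1/\theta-1}$.

Digit words are full. Since $\bot$ precedes every digit, $g_{r_1\dots r_n\bot}(T)$ lies to the left of $r$, at distance $\asymp\Lambda^{-\ell(r_1\dots r_n)}$. So $a_-r_1\dots r_n\bot$ is full, of weight $\ell(r_1\dots r_n)/\alpha'+O(1)$. This treats $L_k$, $L_k'$ and hence $Q_k$.

The point $f^{|Q_k|}q$ lies in $g_{L_k}(T)$, and $g_{L'_k}(T)$ is much closer to $a$. Thus $g_{Q_kL'_k}(T)$ lies to the right of $q$, at distance $\asymp\Lambda^{-\ell(Q_kL_k)}$. So $E_k$ is full and satisfies (b).

Suppose that $P_k$ is full. The next symbol of $\mathbf p$ is $b_+$, which precedes $\top$. Thus $g_{P_k\top}(T)$ lies to the right of $p$, at distance $\asymp\Lambda^{-\ell(P_k)}$. So $F_k$ is full, of weight $\ell(P_k)/\alpha'+O(1)$, and $P_{k+1}$ is full. This proves (a) and (b).

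A digit word of length $n$ has weight within $\delta n$ of $n$. With (3), the formulas above give affine recursions for $\ell(Q_k)/n_k$ and $\ell(P_k)/n_k$, with slopes less than $1/2$. The tabulated values solve them exactly if $\delta=0$, $n_{k+1}=Nn_k$, and the $O(1)$ terms are dropped. This gives (c) for small $\delta$ and large $k_0$.

In units of $n_k$, and up to arbitrarily small errors, $E_k$ has span $[\alpha,\alpha+3]$, and the $i$-th $F_k$ has span $[(i+1)\alpha-1,(i+1)\alpha]$. All earlier spans of $\mathbf p$ have total length less than $1.1$. The span of $L_k$ is $[\alpha d,(\alpha+1)d]$, and the earlier spans of $\mathbf q$ have total length less than $d/10$. This gives (d). ∎

## 4. A wandering interval that absorbs almost every orbit

Suppose that $\lambda$ realizes $\omega$. For $v\in\{p,q\}$, the *$v$-level* of a point $x>v$ is $s=-\log(x-v)$.

Let $W$ be a prefix of the itinerary of $v$, and let $s\ge\ell(W)+D/2$. By the Koebe principle, $x\in g_W(T_0)$, and the function $u(s)=-\log(f^{|W|}x-f^{|W|}v)$ satisfies
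$$u(s)=s-\ell(W)+O(1),\qquad |u'(s)-1|<0.01.\tag{5}$$

Define intervals $J_k^*\subset J_k$ by their $p$-levels:
$$J_k:\quad \ell(P_k)+\nu_k-D\le s\le\ell(P_kE_k)-D,\qquad\qquad J^*_k:\quad |s-(\alpha+2)n_k|<n_k/10 .$$
Put $\Gamma_k=P_k\,b_+\,Q_k\,a_+$.

**Lemma 3.** *The itinerary of every point of $J_k$ begins with $\Gamma_k$, and $f^{|\Gamma_k|}(J_k)\subset J^*_{k+1}$. On $J_k^*$, the induced map of levels has derivative in $[\alpha/2,2\alpha]$. For $0\le i<|\Gamma_k|-1$, the interval $f^i(J_k^*)$ has hyperbolic length $O(\Lambda^{-n_k/2})$ in the $I_\sigma$ containing it.*

*Proof.* Let $x\in J_k$ have level $s$, and put $\hat s=s-\ell(P_k)$. We follow the interval $[p,x]$.

After $P_k$, it has length $\asymp\Lambda^{-\hat s}\le\Lambda^{D-\nu_k}$. Its left end lies to the right of $b$, at distance $\asymp\Lambda^{-\nu_k}$. The mean slope of the next step is therefore between $C^{-1}$ and $C_D$ times $\Lambda^{-(\beta'-1)\nu_k}$. The image lies within $O_D(\Lambda^{-\ell(Q_kL_k)})$ of $q$, so it follows $Q_k$.

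After $P_kb_+Q_k$, the interval has length $\Lambda^{-u}$, where, by (4) and (5),
$$-C_D\le u-\big(\hat s-\nu_k+\ell(L_k)\big)\le C.$$
Since $\hat s\le\ell(E_k)-D+O(1)$, we get $u\le\ell(L_k')-D+O(1)$. The left end is now at distance $\asymp\Lambda^{-\ell(L'_k)}$ to the left of $a$. For large $D$, the right end is thus to the right of $a$, at distance $\asymp\Lambda^{-u}$.

Its image has $p$-level $\alpha'u+O(1)$. We have $|u/n_k-d|<3$ and $\alpha d=(\alpha+2)N$, so this image lies in $J^*_{k+1}$.

If $x\in J_k^*$, then both $\hat s-\nu_k$ and $\ell(L'_k)-u$ exceed $0.8n_k$. The stages $P_k$, $b_+$, $Q_k$ are then almost affine on the successive images of $[p,x]$. Also, the distance from the left end to $a$ is negligible compared with $\Lambda^{-u}$. By (F2), the derivative of the level map is close to $\alpha$.

Finally, the set of points with itinerary $P_kb_+Q_k$ maps onto $(f^{|Q_k|}q,1]$. The image of $J_k^*$ has length $O(\Lambda^{-\ell(L_k)-0.8n_k})$. Its distance from the ends of that interval is at least $C^{-1}\Lambda^{-\ell(L_k)}$. Pulling back gives the last assertion. ∎

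Points of $J_k$ thus have the aperiodic itinerary $\Gamma_k\Gamma_{k+1}\cdots$. In particular, an orbit visits each $J_k$ at most once.

**Proposition 4.** *Almost every point of $I$ lands in some $J_k$.*

*Proof.* Call $x$ a *survivor* if its orbit stays in $\bigcup I_\sigma$. By (F3), it suffices to treat survivors. We discard the countably many points that land on the orbit of $p$, $q$ or $r$.

For a survivor with $x_n=f^nx\in I_{\sigma_n}$, put $V_0=T$ and $V_{n+1}=f(V_n\cap I_{\sigma_n})$. The interval $V_n$ pulls back diffeomorphically along the orbit. We single out two kinds of times.

- Time $n$ is *loose* if, for some $v\in\{p,q\}$, the point $x_n$ has $v$-level $s$ and $V_n\supset[v+\Lambda^{-s-3D},1]$.
- Time $n$ is *porous* if there are intervals $H\subset V'\subset V_n$ such that $x_n\in V'$, $H$ contains no survivor, and $H$ and both components of $V_n\setminus V'$ have length at least $|V'|/C_D$.

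**Step 1. Almost every survivor has finitely many porous times.** At a porous time, pull back $H\subset V'$. By the Koebe principle, the pullback of $H$ fills a fixed proportion of an interval containing $x$. It consists of points that survive $n$ steps but not forever, so its length tends to zero as $n\to\infty$. Hence a point with infinitely many porous times is not a Lebesgue density point of the survivors.

**Step 2. Every survivor has infinitely many loose or porous times.** The left endpoint of $V_n$ is $0$ or lies on the orbit of $p$ or $q$. The right endpoint is $1$ or lies on the orbit of $r$. Inverse branches of blocks contract $T_0$ uniformly, so a point of a critical orbit is determined by its itinerary. Therefore the left endpoint of $V_n$ lies outside $I_{\sigma_n}$ for infinitely many $n$. Take such an $n$.

If $\sigma_n$ is $a_+$ or $b_+$, the right endpoint of $V_n$ is $1$, because the orbit of $r$ stays to the left of $I_{a_-}$. Then $V_{n+1}$ is $(p,1]$ or $(q,1]$, and $n+1$ is loose.

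Otherwise $V_{n+1}$ is $T$ or has the form $[0,f^jr)$. The latter form persists until the itineraries of $x$ and of the right endpoint separate, and the next interval is then $T$. A time with $V_n=T$ is porous, with $H=[0.85,0.9]$ and $V'=T_0$.

**Step 3. What follows a loose time.** Let a long block $G$ follow the prefix $W$ in the itinerary of $v$. Put $\nu=\nu_k$ if $G=E_k$, and $\nu=\ell(G)$ otherwise. By Lemma 2, $f^{|W|}v$ is at distance $\asymp\Lambda^{-\nu}$ from a discontinuity $c\in\{a,b\}$. Define the *window* of this block to be
$$[\ell(W)+D,\ \ell(W)+\nu-D].$$
It lies in the span of the block.

Suppose that $s$ is within $D/2$ of the window. By (5), the point of level $s$ lands after $W$ to the right of $c$, at distance $\asymp\Lambda^{\ell(W)-s}$. This distance is much larger than $\Lambda^{-\nu}$. Its next image has a level $\Phi(s)$, relative to $p$ if $c=a$ and to $q$ if $c=b$. By (5) and (F2),
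$$\Phi(s)=\theta\,(s-\ell(W))+O(1),\qquad \Phi'(s)\ge\theta/2,\tag{6}$$
where $\theta$ is the exponent at $c$.

At a loose time $n$ with level $s$, at least one of the following holds.

(i) *$|s-\ell(W)|\le2D$ for some prefix $W$.* Then $n$ is porous. Take $H=g_W([0.85,0.9])$, whose points have levels $\ell(W)+O(1)$, and let $V'$ be the convex hull of $H$ and $x_n$.

(ii) *$x_n\in J_k$ for some $k$.*

(iii) *$s$ lies in a window.* Then $n+|W|+1$ is loose, with level $\Phi(s)$. Indeed, $V_n$ contains the point of level $s+D/2$ and all of $T$ to its right, and $\Phi(s+D/2)\ge\Phi(s)+3D$.

**Step 4. Almost no level stays in windows forever.** Let $\mathcal S_v$ be the set of $v$-levels all of whose $\Phi$-iterates lie in windows. Put
$$\Theta=\sup_{v,\,R>0}\frac{|\mathcal S_v\cap[0,R]|}{R}\le1 .$$
Consider an initial part $[\ell(W),\ell(W)+R']$ of a span. By (6), its intersection with the window maps into $[0,2\theta R']$, with derivative at least $\theta/2$. So $\mathcal S_v$ has measure at most $4\Theta R'$ in it. Summing and using Lemma 2(d) gives $\Theta\le20\,\Theta/\alpha$. Hence $\Theta=0$.

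By Steps 1–3, almost every survivor either lands in some $J_k$ or reaches a level in $\mathcal S_p$ or $\mathcal S_q$. Since $f$ is nonsingular, the second alternative has measure zero. ∎

## 5. Statistics of the flow

From now on, constants may depend on the family. We still assume that $\lambda$ realizes $\omega$.

Let $\mathcal G$ be the set of points of $M$ whose orbits cross $\Sigma$ above some $J_k^*$. By Propositions 1 and 4, it has full measure. For $z\in\mathcal G$ and large $k$, let $t_k(z)$ and $s_k(z)$ be the time and level of the crossing above $J_k^*$. Call $[t_k,t_{k+1})$ *cycle $k$*. Preimages of null sets under $s_k$ are null.

**Lemma 5.** *Suppose that $z,z'\in\mathcal G$ both perform cycle $j$. Put $\Delta_k=t_k(z')-t_k(z)$ and $\eta=|s_j(z')-s_j(z)|$. Corresponding crossings of $\Sigma$ in cycle $k$ are $\Delta_k+o(1)$ apart in time. For $k>j$,*
$$C^{-1}(\alpha/2)^{k-j}\eta-C\le|\Delta_k-\Delta_j|\le C(2\alpha)^{k-j}\eta+C.\tag{7}$$

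*Proof.* The function $\tau$ is Lipschitz in the hyperbolic metric of each $I_\sigma$, and $|\Gamma_k|=O(kn_k)$ by (2). By Lemma 3, the return times in cycle $k$, other than the last, differ in total by $O(kn_k\Lambda^{-n_k/2})$. This is summable in $k$.

By (F2), the last return time is an increasing function of $s_{k+1}$, with derivative $\asymp1$. The differences $s_k(z')-s_k(z)$ keep their sign and grow at each cycle by a factor in $[\alpha/2,2\alpha]$. Summing gives (7). ∎

A *run of generation $j$* is one of the boundedly many digit words introduced at stage $j$. These are $Y_j$, the $Z_{j,i}$, the digit parts of $L_j$ and $L_j'$, and the replacement words of version H. We assign $P_{k_0}$ and $Q_{k_0}$ to generation $k_0$.

A *sojourn* is the piece of orbit corresponding to a run, to a symbol $a_\pm$ (an *$A$-sojourn*), or to a symbol $b_+$ (a *$B$-sojourn*). A singular symbol has generation $j$ if it is displayed in the definition of $L_j,L'_j,E_j,F_j$ or $\Gamma_j$. Copies keep their generation.

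By Lemmas 2 and 3 and (F2), a sojourn of generation $j$ lasts a time $\asymp n_j$. An $A$-sojourn spends all but a bounded time in any given neighbourhood of $A$, and likewise for $B$. Each symbol $\bot,\top$ takes bounded time and is paired with a singular symbol, so these symbols are negligible below.

### 5.1. Version H

Here $P_{k+1}$ contains two copies of $P_k$, and the rest of it takes time $\asymp n_k$. Hence $t_k\asymp n_k$, and there are $O(2^k)$ sojourns up to the end of cycle $k$.

**Historic behaviour.** Cycle $k$ contains an $A$-sojourn and a $B$-sojourn of durations comparable to $t_k$. If $e_S(z)$ converged, the averages over these sojourns would have the same limit. But they converge to $\delta_A$ and $\delta_B$. So every point of $\mathcal G$ is historic.

**Minimal and statistical attractors.** Fix $z\in\mathcal G$ and consider the middle halves of these long sojourns. For every $z'\in\mathcal G$, the lag is $O((2\alpha)^k)=o(n_k)$. So during these time intervals the orbit of $z'$ tends uniformly to $A$ or to $B$, respectively. Thus $\varphi^t_*\mathrm{Leb}$ accumulates on $\delta_A$ and on $\delta_B$, and $A,B\in A_{\min}(\varphi)$.

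Choose neighbourhoods $U_A,U_B$ of $A,B$ that are visited, during the cycles, only in $A$-sojourns and $B$-sojourns respectively. Up to time $t_{k+1}(z)$, the orbits of $z$ and $z'$ are in corresponding sojourns except for a total time $O(2^k(2\alpha)^k)=o(t_k)$. So the pair visits $U_A\times U_B$ with frequency zero. Hence $(A,B)\notin A_{\rm stat}(\varphi\times\varphi)$, and the product formula fails for $A_{\min}$ and $A_{\rm stat}$.

**Milnor attractor.** Take $z_0\neq B$ close to $B$ on the unstable separatrix leading to $q$. Every orbit of $\mathcal G$ accumulates on $z_0$, so $z_0\in A_{\rm Mil}(\varphi)$. During the cycles, a small neighbourhood $U$ of $z_0$ is visited only within bounded time of the end of a $B$-sojourn.

Fix $z\in\mathcal G$. Suppose that the pair $(z,z')$ visits $U\times U$ while $z'$ is in cycle $k$, with $k$ large. Then $\Delta_k$ is within $O(1)$ of the difference of two ending times of $B$-sojourns of $z$, both in cycles at most $k+1$. There are $O(4^k)$ such differences.

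Fix $j$ and $R$, and consider only points $z'$ with $t_j(z')\le R$. Apply (7) to two of them. It shows that each difference confines $s_j(z')$ to a set of diameter $O((2/\alpha)^k)$. So the levels allowing a joint visit in cycle $k$ have measure $O((8/\alpha)^k)$.

By the Borel–Cantelli lemma and Fubini's theorem, almost every pair eventually avoids $U\times U$. Thus $(z_0,z_0)\notin A_{\rm Mil}(\varphi\times\varphi)$.

This proves (H) for every parameter realizing a code of version H.

### 5.2. The horseshoe

The orbits that use only digits, in both time directions, form a suspended horseshoe. Let $m=m_\lambda$ be the normalized suspension of the uniform Bernoulli measure.

**Lemma 6.** *The measure $m$ is mixing.*

*Proof.* The suspension of a Gibbs measure of a full shift under a Hölder roof is mixing, unless all periods lie in a discrete subgroup of $\mathbb R$ [PP, Ra].

Let $\operatorname{per}(w)$ be the period of the closed orbit with code $www\cdots$. Take points $x>x'$ whose itineraries consist of digits, and let $w,w'$ be their first $n$ digits. As $n\to\infty$,
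$$\operatorname{per}(1^nw3^n)-\operatorname{per}(1^nw'3^n)-\operatorname{per}(2^nw3^n)+\operatorname{per}(2^nw'3^n)$$
converges to
$$\sum_{j\ge1}\big[\tau(g_1^jx)-\tau(g_1^jx')-\tau(g_2^jx)+\tau(g_2^jx')\big],$$
because the other terms cancel up to exponentially small errors. This limit is positive by (F4), and it is $O(x-x')$. Since $x-x'$ can be arbitrarily small, the periods generate a nondiscrete group. ∎

**Lemma 7.** *For $\mathbb P$-almost every $\omega$, the following holds for all $\lambda\in\Pi$. Let $Z$ be a run of length $n$. Let $z\in\Sigma$ have an itinerary beginning with $Z$, and let $S$ be the time it takes to traverse $Z$. As $n\to\infty$, uniformly in $z$, the ratios $\ell(Z)/n$ and $S/n$ tend to positive limits depending only on $\lambda$. Moreover, for continuous $\psi_1,\psi_2$,*
$$\sup_{|\Delta|\le\sqrt n}\left|\frac1S\int_0^S\psi_1(\varphi^tz)\,\psi_2(\varphi^{t+\Delta}z)\,dt-\int\psi_1\cdot(\psi_2\circ\varphi^\Delta)\,dm\right|\longrightarrow0 .$$

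*Proof.* It suffices to treat a countable dense set of Lipschitz functions. The $i$-th return of $z$ is exponentially close, in $\min(i,n-i)$, to that of a horseshoe point whose code begins with $Z$. The accumulated return times are exponentially close too. So, at the cost of $O(\sqrt n)$, the integral over $[0,S]$ is a Birkhoff sum of length $n$ of
$$\Psi_{\lambda,\Delta}(\zeta)=\int_0^{\tau(\pi z_\zeta)}\psi_1(\varphi^tz_\zeta)\,\psi_2(\varphi^{t+\Delta}z_\zeta)\,dt.$$
Here $z_\zeta\in\Sigma$ is the horseshoe point with code $\zeta$.

This function is uniformly bounded. Up to a uniform error $o(1)$, it depends only on the digits $\zeta_i$ with $|i|\le C\sqrt n$. The digits of $Z$ are independent and uniform. Split the Birkhoff sum into $O(\sqrt n)$ sums of independent terms. Hoeffding's inequality bounds the probability of a deviation $\eta n$ from the mean by $C\sqrt n\exp(-\eta^2\sqrt n/C)$.

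The points $z_\zeta$ and their return times are uniformly Lipschitz in $\lambda$. Hence $\Psi_{\lambda,\Delta}$ is $O(\sqrt n)$-Lipschitz in $(\lambda,\Delta)$. It is therefore enough to control a net of pairs $(\lambda,\Delta)$ of size polynomial in $n$. Each generation has boundedly many runs, so a union bound and the Borel–Cantelli lemma apply.

The same argument for the Birkhoff sums of $\log f'$ and of $\tau$ treats $\ell(Z)$ and $S$. ∎

### 5.3. Version P

Assume that $\omega$ satisfies Lemma 7. The contracting recursions in the proof of Lemma 2 then show that each quantity in its table, divided by $n_k$, converges.

**Proportions of time.** To a piece of orbit assign the vector of times spent in $A$-sojourns, in $B$-sojourns and in runs. The word $P_{j+1}$ consists of $N$ copies of $P_j$ and a remainder. By Lemma 7, Lemma 2(b) and (F2), the remainder has vector $(\mathbf c+o(1))n_j$, where $\mathbf c$ is a fixed vector with positive entries. Hence every occurrence of $P_k$ has vector
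$$O(N^k)+\sum_{j<k}N^{k-1-j}(\mathbf c+o(1))\,n_j=(\mathbf c+o(1))\,N^{k-1}\sum_{j<k}e^{\sqrt j}.\tag{8}$$
Its duration is $\asymp\sqrt k\,n_k$. This is the purpose of the factor $e^{\sqrt k}$: no single generation carries a definite share of the time, yet the early generations are negligible.

Fix $z\in\mathcal G$, and let $S$ lie in cycle $k$. Then $S\asymp\sqrt k\,n_k$. An initial segment of $P_{j+1}$ consists of at most $N$ whole copies of $P_j$, at most one initial segment of $P_j$, and time $O(n_j)$. By induction, $[0,S]$ consists of at most $N+1$ whole copies of each $P_j$ with $j\le k$, and time $O(n_k)=o(S)$. By (8), the three proportions of time converge as $S\to\infty$. Their limit $(c_A,c_B,c_0)$ is the normalization of $\mathbf c$.

Sojourns of generation $i$ occur $O(N^{k-i})$ times in $[0,S]$. So the generations $i<k/3$ take total time
$$O\Big(N^k\sum_{i<k/3}e^{\sqrt i}\Big)=o(S).$$
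Every other sojourn has duration at least $C^{-1}N^{k/3}=C^{-1}\alpha^{8k/3}$.

**Pairs of orbits.** For almost every pair $(z,z')$ we have $\eta>0$ in (7). So the lags tend to infinity in absolute value. Up to time $S$ they are $O((2\alpha)^k)=o(\alpha^{4k/3})$. Consider a sojourn of $z$ of generation at least $k/3$.

- If it is an $A$-sojourn, the lag is negligible compared with its duration. The empirical measure of the pair over it tends to $\delta_{(A,A)}$.
- If it is a $B$-sojourn, the limit is likewise $\delta_{(B,B)}$.
- If it is a run of length $n$, the lag is at most $\sqrt n$. By Lemma 5 it is constant along the run, up to $o(1)$. Away from the ends of the run, the orbit of $z'$ is close to that of $z$ shifted by this lag. Lemmas 6 and 7 show that the empirical measure of the pair tends to $m\times m$.

These limits are uniform over the sojourns considered, as $k\to\infty$. The empirical measures of almost every pair therefore converge to $\mu^{(2)}$. Projecting to one factor shows that $\mu$ is a global physical measure of $\varphi$. Finally, $(A,B)$ lies in $\operatorname{supp}\mu\times\operatorname{supp}\mu$ but not in $\operatorname{supp}\mu^{(2)}$.

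This proves (P) for every parameter realizing a code of version P that satisfies Lemma 7.

## 6. The dimension of the parameter sets

Let $\lambda,\tilde\lambda$ realize distinct codes $\omega,\tilde\omega$ of the same version, and put $\rho=|\lambda-\tilde\lambda|$. Tildes refer to $\tilde\lambda$, and $\|\cdot\|$ is the supremum norm on $T_0$. Let $v$ be the first of $r,q,p$, in this order, for which $\omega_v\ne\tilde\omega_v$.

**Lemma 8.** *Every common prefix $W$ of the two itineraries of $v$ satisfies $\|g_W-\tilde g_W\|\le C\rho$.*

*Proof.* Consider the following estimates for $y,\tilde y\in T_0$:
$$\|g_w-\tilde g_w\|\le C\rho,\qquad |\ln g_w'(y)-\ln\tilde g_w'(\tilde y)|\le C\big(|w|\rho+|y-\tilde y|\big).\tag{9}$$
They hold for regular symbols. Suppose that they hold uniformly for a collection of words whose inverse branches contract $T_0$ by a factor $1/2$. By the chain rule they then hold, with a larger constant, for all concatenations of these words. This settles $v=r$.

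We also use a consequence of (F2). Evaluate a singular inverse branch $g$ at a small distance $\eta$ from its critical value. Then
$$\ln|g-c|\ \text{ and }\ \ln g'\ \text{ are $C$-Lipschitz in $\ln\eta$ and $C|\ln\eta|$-Lipschitz in $\lambda$.}\tag{10}$$

**The words $L_k,L'_k$, when $\mathbf r=\tilde{\mathbf r}$.** For $L=a_-r_1\dots r_n\bot$, the relevant distance is
$$\eta=\int_{g_\bot(y)}^{f^nr}g'_{r_1\dots r_n}.$$
The interval of integration has length $\asymp1$. By (9), its upper endpoint changes by $O(\rho)$, since it has the same digit itinerary for both parameters. So $\ln\eta$ changes by $O(n\rho+|y-\tilde y|)$.

By (10), the same is true of $\ln(a-g_L(y))$ and $\ln g_L'(y)$. Since $a-g_L(y)$ is exponentially small in $n$, both estimates (9) hold for $L$, uniformly in $n$. They therefore hold for all concatenations of such words and digits. This settles $v=q$.

**The blocks $E_k$, when also $\mathbf q=\tilde{\mathbf q}$.** Now
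$$\eta=\int_{y_1}^{y_2}g_{Q_k}',\qquad y_1=f^{|Q_k|}q,\quad y_2=g_{L_k'}(y).$$
By the previous step, $y_1$ and $y_2$ change by $O(\rho)$, while $\ln(a-y_1)$ and $\ln(a-y_2)$ change by $O(n_k\rho)$. For both parameters $a-y_2<(a-y_1)/2$. So $\ln(y_2-y_1)$ changes by $O(n_k\rho)$ as well.

Since $|Q_k|=O(n_k)$, (9) and (10) give the same bound for $\ln\eta$ and for $\ln(g_{E_k}(y)-b)$. As $g_{E_k}(y)-b=O(\Lambda^{-n_k/2})$, we obtain $\|g_{E_k}-\tilde g_{E_k}\|\le C\rho$.

**The blocks $F_k$.** Let $\kappa_k\rho$ be the maximum of $\|g_W-\tilde g_W\|$ over common prefixes of length at most $|P_k|$. If $P_k$ is common, the distance $\eta=g_{P_k\top}(y)-p$ changes by $O((\kappa_k+1)\rho)$. It exceeds $\Lambda^{-(\alpha+1)n_k}$ for both parameters. So (10) gives
$$\|g_{F_k}-\tilde g_{F_k}\|\le C(\kappa_k+1)\Lambda^{(\alpha+1)n_k}\rho .$$

Change the parameter in $g_W$ one block at a time. The error from a block preceded by a prefix $W'$ is multiplied by $O(\Lambda^{-\ell(W')})$. Every block $F_k$ is preceded by a prefix of weight at least $(2\alpha-2)n_k$. Therefore
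$$\kappa_{k+1}\le\kappa_k+C(\kappa_k+1)\Lambda^{-n_k},$$
and the $\kappa_k$ are uniformly bounded. This settles $v=p$. ∎

**Proof of the Theorem.** Suppose that $\omega_v$ and $\tilde\omega_v$ first differ at their $i$-th digit, and let $W$ be the prefix preceding it. Then $v=g_W(y)$ and $\tilde v=\tilde g_W(\tilde y)$, where $y$ and $\tilde y$ lie in different digit intervals. Since $|v-\tilde v|\le C\rho$, Lemma 8 and (3) give
$$\Lambda^{-\ell(W)}\le C\rho .$$
By Lemma 2(d), $i\ge(1-6/\alpha)\ell(W)-C$. Hence
$$i\ge(1-6/\alpha)\log(1/\rho)-C.\tag{11}$$

Consider the compact set of codes realized in a closed ball of diameter $\rho$. By (11), within this set:

- the first $(1-6/\alpha)\log(1/\rho)-C$ digits of $\omega_r$ are determined;
- given $\omega_r$, as many digits of $\omega_q$ are determined;
- given $\omega_r$ and $\omega_q$, as many digits of $\omega_p$ are determined.

By Fubini's theorem, this set has probability at most $C\rho^{\,d_*}$, where
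$$d_*=3(1-6/\alpha)\log_\Lambda(\Lambda/10).$$

Let $\Omega$ be a compact set of codes with $\mathbb P(\Omega)>0$. The set of parameters realizing some code in $\Omega$ is compact. Every code is realized, so any cover of this set by balls of diameters $\rho_j$ satisfies $\mathbb P(\Omega)\le C\sum_j\rho_j^{\,d_*}$. Its Hausdorff dimension is therefore at least $d_*$, which exceeds $3-\varepsilon$ by (1).

For $\mathcal H$, let $\Omega$ consist of all codes of version H. For $\mathcal P$, let $\Omega$ be a compact set of positive probability consisting of codes of version P that satisfy Lemma 7. Sections 5.1 and 5.3 give (H) and (P). ∎
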